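# Exponential growth of Witten–Reshetikhin–Turaev invariants at a fixed level in towers of hyperbolic 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Witten–Reshetikhin–Turaev invariant at a single root of unity can grow exponentially in the hyperbolic volume along a cofinal tower of finite covers. At level 5 this happens for infinitely many closed hyperbolic 3-manifolds. At every large odd level it happens for each cusped manifold commensurable with a right-angled ideal polyhedron. For the Whitehead link and the Borromean rings, the rate is asymptotically at least the Chen–Yang rate. The main tool is an inequality between the quantum invariant of a manifold and those of suitable, arbitrarily deep covers. It applies to a finite cover of every hyperbolic 3-manifold.

## 1. Introduction

The invariants of Witten [W] and Reshetikhin–Turaev [RT] are defined algebraically, and their geometric content is only partly understood. Anghel [An] expressed the invariant at a fixed level through Lagrangian intersections in one configuration space, and asked what topology it carries. The best known prediction of this kind is the Chen–Yang conjecture [CY], which recovers the volume as the level tends to infinity. It has been verified for several families, for instance in [DKY], [BDKY], [MWY] and [Sh].

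Classical invariants approach the volume through another limit, in which the manifold is replaced by larger and larger covers. The standard example is the growth of torsion in homology, studied by Bergeron–Venkatesh [BV] and Lê [Le]. That growth depends on the tower [Gu]. Quantum invariants have no multiplicativity under covers. Their behaviour is understood for cyclic covers ([Gi], and [GY] for perturbative invariants), but cyclic covers unwrap only one direction.

In this paper we keep the level fixed and let the covers exhaust the fundamental group. To our knowledge, Theorems 1.3 and 1.4 are the first instances of exponential growth of quantum invariants in this limit.

### 1.1. Growth in towers

Let $r\geq5$ be odd, and let $Z_r$ be the $SO(3)$ WRT invariant at the Chen–Yang root $A=e^{i\pi/r}$. For a compact oriented $M$ with double $DM$, put
$$TV_r(M)=|Z_r(DM)|.$$
For closed $M$ this is $|Z_r(M)|^2$. In general, for empty or toroidal boundary, it is the $SO(3)$ Turaev–Viro invariant. Manifolds are connected and oriented, and a cusped manifold is identified with its compact core.

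A tower $M\leftarrow M_1\leftarrow M_2\leftarrow\cdots$ of finite covers is *cofinal* if every finite index subgroup of $\pi_1M$ contains some $\pi_1M_n$. If $M$ is closed and hyperbolic, the injectivity radius of $M_n$ then tends to infinity.

**Definition 1.1** (Growth constant). For a hyperbolic manifold $M$ of finite volume, set
$$\kappa_r(M)=\inf_{M'\to M}\ \sup_{M''\to M'}\ \frac{\log TV_r(M'')}{\mathrm{Vol}(M'')},$$
where all covers are finite.

This is a commensurability invariant. When it is not $-\infty$, it is finite and equals $\lim_n \log TV_r(M_n)/\mathrm{Vol}(M_n)$ along some cofinal tower (Lemma 2.3).

### 1.2. Passing to finite covers

Our general result concerns manifolds with a *wall system* (Definition 4.2). This is a finite family of surfaces adapted to an embedding of the fundamental group in a group such as a right-angled Artin or Coxeter group. Its *weight* is the sum of the first Betti numbers of the surfaces.

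**Theorem 1.2** (Virtual supermultiplicativity). *Let $M$ have a wall system of weight $b$. For every odd $r\geq5$, every $\theta\in(0,1)$ and every finite cover $M'\to M$, there is a finite cover $M''\to M'$ such that*
$$TV_r(M'')^{1/[M'':M]}\ \geq\ \theta\, r^{-3b}\,TV_r(M).$$

The loss $r^{-3b}$ is polynomial in the level and does not depend on $M'$.

### 1.3. Closed manifolds

**Theorem 1.3** (Exponential growth at level 5). *Let $X$ be a compact hyperbolic 3-manifold with geodesic boundary, having an ideal triangulation whose edges all have valence at least $120$. Then the closed hyperbolic manifold $DX$ satisfies $\kappa_5(DX)>0.12$. Consequently it has a cofinal tower with*
$$|Z_5(M_n)|\ \geq\ e^{\,0.06\,\mathrm{Vol}(M_n)}\qquad\text{for all }n.$$

For every $T\geq20$ there are such manifolds $X$ with $T$ tetrahedra and a single edge [FMP].

### 1.4. Large levels

Let $v_8=3.6638\ldots$ be the volume of the regular ideal octahedron.

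**Theorem 1.4** (Right-angled manifolds). *Let $M$ be commensurable with the reflection orbifold of a right-angled ideal polyhedron $P$. Then*
$$\liminf_{r\to\infty}\frac{2\pi}{r}\,\kappa_r(M)\ \geq\ \frac{v_8}{\mathrm{Vol}(P)}.$$
*In particular $\kappa_r(M)>0$ for all large odd $r$. The right hand side equals $1$ for manifolds tiled by regular ideal octahedra, such as the complements of the Whitehead link and of the Borromean rings.*

**Theorem 1.5** (All hyperbolic manifolds). *Every hyperbolic 3-manifold $M$ of finite volume has a finite cover $M_0$ and an integer $b$ such that, for all odd $r\geq5$,*
$$\kappa_r(M)\ \geq\ \frac{\log TV_r(M_0)-3b\log r}{\mathrm{Vol}(M_0)}.$$

Thus, if $TV_r(M_0)$ grows faster than every polynomial in $r$, then $\kappa_r(M)>0$ for large $r$. The Chen–Yang conjecture for the single manifold $M_0$ would give $\liminf_r\frac{2\pi}{r}\kappa_r(M)\geq1$.

**Remark 1.6** (Intersection models). Suppose that a model writes $Z_5$ as a factor of modulus at most one times a sum of roots of unity, one for each intersection point or generator of a chain complex. Along the towers of Theorem 1.3 it needs at least $e^{0.06\,\mathrm{Vol}}$ terms.

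**Remark 1.7** (Sources of the method). The proofs use the TQFT axioms and state sums, and do not use the Lagrangian model of [An].

- The Kempf–Ness theorem [KN] was applied to tensor networks in [Ac].
- Averages of partition functions over covering graphs were studied by Vontobel [Vo].
- The successive retractions of Section 4 resemble the poly-free series of [HS].
- Section 5 uses a standard cluster estimate ([KP], [Do]) on the $t$-invariant of [MOS].
- Section 6 uses doubles of planar graphs, as in [Be].

The new step is Proposition 3.2, which gives a lower bound above any prescribed covering graph, with a loss independent of that cover.

### 1.5. Questions

We prove neither the Chen–Yang conjecture nor the existence of a categorification. We expect that $\kappa_r(M)>0$ for every hyperbolic $M$, but outside the two classes above we have only the reduction in Theorem 1.5. The towers we construct need not consist of regular covers. It would be interesting to know whether $\kappa_r(M)$ is independent of $M$.

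### Structure of the paper

Section 2 collects the facts that we quote. Section 3 proves the inequality for tensor networks, and Section 4 deduces Theorems 1.2 and 1.5. Section 5 treats closed manifolds at level 5. Section 6 treats the particular case of right-angled polyhedra.

## 2. Notations

**Notation 2.1** (The TQFT). Let $(V_r,Z_r)$ be the $SO(3)$ theory of [BHMV] at $A=e^{i\pi/r}$. It is monoidal, and $V_r(\overline\Sigma)=V_r(\Sigma)^*$. It is defined on manifolds with a $p_1$-structure. A change of structure multiplies $Z_r$ by a root of unity, so it does not affect $TV_r$. Covers are given the pulled back structure.

The colours are $0,2,\dots,r-3$, and
$$Z_r(S^3)=\eta=\frac{2\sin(2\pi/r)}{\sqrt r}<1.$$
We write $d_a$ and $\Theta(a,b,c)$ for the evaluations of the unknot and of the theta graph. After fixing square roots, the $6j$-symbol $w$ of an admissible colouring of a tetrahedron is its tetrahedral evaluation divided by $\prod_{\text{faces}}\Theta^{1/2}$. We set $w=0$ for inadmissible colourings.

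We use the following published facts.

**(a)** [BHMV] For the closed surface of genus $g$,
$$\dim V_r(\Sigma_g)=\Big(\frac r4\Big)^{g-1}\sum_{j=1}^{(r-1)/2}\sin\Big(\frac{2\pi j}{r}\Big)^{2-2g}\ \leq\ r^{3g}.$$
The coloured cores of the solid torus form an orthonormal basis of $V_r(\Sigma_1)$. A sphere with at most three admissibly coloured points has a one-dimensional space.

**(b)** ([BP], [DKY, §3]) If $X$ has an ideal triangulation, then $|Z_r(DX)|=\eta^{\chi(X)}|t_r(X)|$, where
$$t_r(X)=\sum_{c}\ \prod_{\text{edges }e}d_{c(e)}\prod_{\text{tetrahedra }\tau}w(c|_\tau)$$
and $c$ runs over the colourings of the edges.

**(c)** [BDKY, §3] Let $a_r$ be the even one of $(r\pm1)/2$, and let $w_r$ be the $6j$-symbol with all six colours equal to $a_r$. Then $\frac{2\pi}{r}\log|w_r|\to v_8$.

**Notation 2.2** (Invariant theory). Let a connected complex reductive group $\mathcal G$ act linearly on a finite-dimensional space $W$, with a Hermitian norm invariant under a maximal compact subgroup. Let $\Pi_n$ be the orthogonal projection of $W^{\otimes n}$ onto its invariants. A vector $S\neq0$ is *balanced* if $\langle S,YS\rangle=0$ for every Hermitian $Y\in\mathrm{Lie}(\mathcal G)$.

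**(d)** [KN] A non-zero vector has minimal norm in its orbit if and only if it is balanced.

**(e)** [FW, Theorem 1.1] For every $S\in W$,
$$\limsup_{n\to\infty}\|\Pi_nS^{\otimes n}\|^{1/n}=\inf_{g\in\mathcal G}\|gS\|.$$

**Lemma 2.3** (Towers). *The constant $\kappa_r(M)$ is a commensurability invariant, and $\kappa_r(M)<\infty$. If it is not $-\infty$, it is the limit of $\log TV_r(M_n)/\mathrm{Vol}(M_n)$ along a cofinal tower.*

*Proof.* For a finite index subgroup $\Gamma'$, let $\ell(\Gamma')$ be the ratio $\log TV_r/\mathrm{Vol}$ of the corresponding cover. Put $s(\Gamma')=\sup_{\Gamma''\leq\Gamma'}\ell(\Gamma'')$. Lifting one triangulation to all covers shows that $\ell$ is bounded above. The function $s$ is monotone under inclusion. So its infimum $\kappa_r(M)$ may be computed inside any finite index subgroup, which gives commensurability invariance.

Enumerate the finite index subgroups as $\Lambda_1,\Lambda_2,\dots$, and let $\Gamma_0=\pi_1M$. Given $\Gamma_{n-1}$, choose $\Gamma'\leq\Gamma_{n-1}\cap\Lambda_n$ with $s(\Gamma')\leq\kappa_r(M)+1/n$. Then choose $\Gamma_n\leq\Gamma'$ with $\ell(\Gamma_n)\geq\kappa_r(M)-1/n$. ∎

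## 3. Tensor networks on covering graphs

Let $G$ be a finite connected oriented graph, with loops and multiple edges allowed.

**Definition 3.1** (Network). A *network* on $G$ consists of a non-zero finite-dimensional complex vector space $E_e$ for each edge $e$, and a vector
$$T_v\in\bigotimes_{e\text{ ends at }v}E_e\ \otimes\bigotimes_{e\text{ starts at }v}E_e^*$$
for each vertex $v$. We regard $T=\bigotimes_vT_v$ as an element of $W=\mathrm{End}\big(\bigotimes_eE_e\big)$ and put $z(G)=\mathrm{tr}\,T$.

A finite covering graph $H\to G$ inherits a network, and hence a number $z(H)$. The *loss* of the network is
$$m=\prod_{e\text{ a loop}}\dim E_e\ \prod_{e\text{ not a loop}}(\dim E_e)^{1/2}.$$

**Proposition 3.2** (Lower bound above a prescribed cover). *For every finite connected cover $G'\to G$ and every $\theta\in(0,1)$, there is a finite connected cover $H\to G'$ with*
$$|z(H)|^{1/[H:G]}\ \geq\ \theta\,|z(G)|/m.$$

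*Proof.* We may assume that $z(G)\neq0$. Fix Hermitian norms on the spaces $E_e$, and let $\mathcal G=\prod_eGL(E_e)$ act on $W$ by conjugation.

A cover of degree $n$ is given by a permutation of $n$ letters for each edge. Write $\sigma$ for this tuple of permutations, acting on $\bigotimes_eE_e^{\otimes n}$, and write $H_\sigma$ for the cover. With the appropriate convention for the direction of the permutations,
$$z(H_\sigma)=\mathrm{tr}(\sigma\,T^{\otimes n}).\tag{3.1}$$
So every $z(H)$ is a $\mathcal G$-invariant polynomial function of $T$.

**Step I (A balanced network).** Let $S$ have minimal norm in the closure of $\mathcal G\cdot T$. The tensors that factor over the vertices form a closed invariant set, so $S=\bigotimes_vS_v$. By (3.1), replacing $T$ with $S$ changes none of the numbers $z(H)$. In particular $S\neq0$, and $S$ is balanced by (d).

Contracting a loop $e$ multiplies the norm of a tensor by at most $(\dim E_e)^{1/2}$. Contracting two tensors along all their common edges gives a tensor of norm at most the product of their norms, by Cauchy–Schwarz. We first contract the loops and then merge the vertices one at a time. This gives
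$$|z(G)|\leq\|S\|\prod_{e\text{ a loop}}(\dim E_e)^{1/2}.\tag{3.2}$$

**Step II (Balancing lifts to covers).** Let $e$ start at $u$ and end at $v$, where $u=v$ is allowed. For a Hermitian $Y\in\mathrm{End}(E_e)$, the balancing condition reads
$$\frac{\langle S_v,YS_v\rangle}{\|S_v\|^2}=\frac{\langle S_u,Y^{t}S_u\rangle}{\|S_u\|^2}.\tag{3.3}$$
Here $Y$ acts on the factor $E_e$ and its transpose acts on the factor $E_e^*$.

Let $d=[G':G]$, and let $S'$ be the tensor of the lifted network on $G'$. It is acted on by the larger group $\mathcal G'$, which has one general linear factor for each edge of $G'$. The balancing condition at a lift of $e$ is again exactly (3.3). Hence $S'$ is balanced for $\mathcal G'$.

Let $x_n$ be the orthogonal projection of $S'^{\otimes n}$ onto the $\mathcal G'$-invariants. By (d) and (e),
$$\limsup_{n\to\infty}\|x_n\|^{1/n}=\|S'\|=\|S\|^d.\tag{3.4}$$

**Step III (Averaging over the covers of $G'$).** Put $U=\bigotimes_{e'}E_{e'}^{\otimes n}$, where $e'$ runs over the edges of $G'$. Then $\dim U=Q^{dn}$, where $Q=\prod_{e}\dim E_e$ is the product over the edges of $G$.

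Let $\mathfrak S$ be the product of one symmetric group on $n$ letters for each $e'$. By Schur–Weyl duality, the $\mathcal G'$-invariants in $\mathrm{End}(U)$ are spanned by the operators $\sigma\in\mathfrak S$. Therefore (3.1), applied on $G'$, gives $z(H_\sigma)=\mathrm{tr}(\sigma x_n)$.

Decompose $U=\bigoplus_\lambda R_\lambda\otimes\mathbb C^{m_\lambda}$ into irreducible representations $R_\lambda$ of $\mathfrak S$. Then $x_n=\bigoplus_\lambda x_\lambda\otimes1$, and Schur orthogonality gives
$$\frac1{|\mathfrak S|}\sum_\sigma|z(H_\sigma)|^2=\sum_\lambda\frac{m_\lambda^2\,\|x_\lambda\|^2}{\dim R_\lambda}\ \geq\ \frac{1}{\dim U}\sum_\lambda m_\lambda\|x_\lambda\|^2=\frac{\|x_n\|^2}{Q^{dn}}.$$
By (3.4) and (3.2), there are $n$ and $\sigma$ such that
$$|z(H_\sigma)|^{1/dn}\ \geq\ \theta\,\|S\|\,Q^{-1/2}\ \geq\ \theta\,|z(G)|/m.$$

Finally, $z$ is multiplicative over connected components and the degree is additive. So some component $H$ of $H_\sigma$ satisfies the same inequality. ∎

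## 4. Quantum invariants of finite covers

### 4.1. Unwrapping along one surface

Let $F\subset M$ be a properly embedded cooriented compact surface, with components $F_e$. Its *dual graph* $G$ has one vertex for each component of $M\setminus F$ and one edge for each $F_e$. We write $DF_e\subset DM$ for the double of $F_e$, which consists of two copies of $F_e$ if $F_e$ is closed. Let $m(F)$ be the loss of Definition 3.1 for the spaces $E_e=V_r(DF_e)$.

**Proposition 4.1** (One surface). *Let $N\lhd\pi_1M$ have finite index and contain the conjugacy class of every loop in $M\setminus F$. For every $\theta\in(0,1)$ there is a finite cover $\widetilde M\to M$ with $\pi_1\widetilde M\subset N$ and*
$$TV_r(\widetilde M)^{1/[\widetilde M:M]}\ \geq\ \theta\,TV_r(M)/m(F).$$
*Moreover $m(F)\leq r^{3b_1(F)}$.*

*Proof.* The collapsing map $M\to G$ is surjective on fundamental groups. By van Kampen's theorem, its kernel is normally generated by the loops in $M\setminus F$. A finite connected cover $H\to G$ pulls back to a connected cover $M_H\to M$ of the same degree. The hypothesis says that $N=\pi_1M_{G'}$ for some $G'$.

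Cut $M$ along $F$ into pieces $M_v$. Let $T_v$ be the TQFT vector of the double of $M_v$ along its intersection with $\partial M$. These vectors form a network on $G$. The manifold $DM_H$ is obtained by gluing copies of the doubled pieces according to $H$. So the TQFT axioms give $|z(H)|=TV_r(M_H)$, and Proposition 3.2 applies.

The genera of the components of $DF_e$ add up to $b_1(F_e)$. The bound on $m(F)$ follows from (a). ∎

### 4.2. Unwrapping along a wall system

**Definition 4.2** (Wall system). A *wall system* on $M$ consists of:

- an inclusion of $\Gamma=\pi_1M$ in a group $B$;
- endomorphisms $\rho_0,\dots,\rho_k$ of $B$, with $\rho_0$ trivial and $\rho_k$ the identity;
- properly embedded cooriented compact surfaces $F_1,\dots,F_k\subset M$, which may intersect one another.

These data must satisfy two conditions.

1. Each loop in $M\setminus F_i$ is conjugate in $B$ to an element $y$ with $\rho_i(y)=\rho_{i-1}(y)$.
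2. Each finite index subgroup of $\Gamma$ contains $\Gamma\cap N$ for some finite index normal subgroup $N\lhd B$.

Its *weight* is $b=\sum_ib_1(F_i)$.

*Proof of Theorem 1.2.* Choose a finite index subgroup $N\lhd B$ with $\Gamma\cap N\subset\pi_1M'$, and put
$$N_i=\bigcap_{j\leq i}\rho_j^{-1}(N).$$
These are finite index normal subgroups of $B$, with $N_0=B$ and $N_k\subset N$. Starting from $M^{(0)}=M$, we construct successive finite covers $M^{(i)}$, of degree $n_i$ over $M$, with $\pi_1M^{(i)}\subset N_i$.

Suppose that $M^{(i-1)}$ is constructed, and let $\widetilde F$ be the preimage of $F_i$ in it. Let $x$ be a loop in $M^{(i-1)}\setminus\widetilde F$. It lies in $N_{i-1}$, and it is conjugate in $B$ to an element $y$ as in condition 1. By normality $y\in N_{i-1}$, so
$$\rho_i(y)=\rho_{i-1}(y)\in N.$$
Hence $y\in N_i$, and therefore $x\in N_i$.

We may thus apply Proposition 4.1 to the surface $\widetilde F$ and the subgroup $\pi_1M^{(i-1)}\cap N_i$. The first Betti number of a degree $n$ cover of a compact orientable surface is at most $n$ times that of the base. So $m(\widetilde F)\leq r^{3n_{i-1}b_1(F_i)}$. We obtain a cover $M^{(i)}$ with $\pi_1M^{(i)}\subset N_i$ and
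$$TV_r(M^{(i)})^{1/n_i}\ \geq\ \theta^{1/k}\,r^{-3b_1(F_i)}\,TV_r(M^{(i-1)})^{1/n_{i-1}}.$$
The manifold $M''=M^{(k)}$ covers $M'$, and multiplying these inequalities proves the theorem. ∎

Taking logarithms and letting $\theta\to1$ gives the following.

**Corollary 4.3.** *If a hyperbolic manifold $M_0$ of finite volume has a wall system of weight $b$, then*
$$\kappa_r(M_0)\geq\frac{\log TV_r(M_0)-3b\log r}{\mathrm{Vol}(M_0)}.$$

*Proof of Theorem 1.5.* By the work of Agol [Ag], Wise [Wi] and Haglund–Wise [HW] (see [AFW, Chapters 4–5]), $M$ has a finite cover $M_0$ whose group $\Gamma$ is a retract of a finite index subgroup $B_0$ of a right-angled Artin group $B$.

Let $\pi:B_0\to\Gamma$ be the retraction. For a finite index subgroup $\Gamma'\leq\Gamma$, the normal core $N$ of $\pi^{-1}(\Gamma')$ in $B$ satisfies $\Gamma\cap N\subset\Gamma'$. This is condition 2.

Let $a_1,\dots,a_k$ be the standard generators of $B$. Let $\rho_i$ fix $a_1,\dots,a_i$ and kill the other generators. Realise $\Gamma\subset B$ by a piecewise linear map from $M_0$ to the Salvetti complex $Y\subset(\mathbb R/\mathbb Z)^k$. For a generic $s_i\neq0$, the preimage $F_i$ of $\{x_i=s_i\}$ is a properly embedded cooriented surface.

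The space $Y\setminus\{x_i=s_i\}$ deformation retracts onto $Y\cap\{x_i=0\}$, whose group is generated by the $a_j$ with $j\neq i$. On this subgroup $\rho_i=\rho_{i-1}$, which gives condition 1. Now apply Corollary 4.3 and commensurability invariance. ∎

## 5. Closed manifolds at level 5

Here $r=5$, and the colours are $0$ and $2$. Put
$$\varphi=\frac{1+\sqrt5}{2},\qquad\Delta_\pm=\frac{5\pm\sqrt5}{2},\qquad\text{so that }\ \Delta_+/\Delta_-=\varphi^2.$$
Then $d_0=1$, $d_2=-\varphi^{-1}$ and $\eta^{-2}=\Delta_-$. Formula (a) becomes
$$\dim V_5(\Sigma_g)=\Delta_+^{g-1}+\Delta_-^{g-1}.\tag{5.1}$$

A colouring of a tetrahedron is admissible when no face has exactly two edges of colour $0$. We have $|\Theta(2,2,2)|=\varphi$ and $\Theta(0,2,2)=d_2$, and the tetrahedral graph with all colours $2$ has evaluation of modulus $\varphi^4$. This gives the following values.

| edges of colour $0$ | none | one | two opposite | a triangle | all six |
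|---|---|---|---|---|---|
| $\lvert w\rvert$ | $\varphi^2$ | $\varphi$ | $\varphi$ | $\varphi^{1/2}$ | $1$ |

In particular, if $j$ of the six edges have colour $0$, then
$$|w|\leq\varphi^{2-j/3}.\tag{5.2}$$

### 5.1. The state sum for large valence

**Proposition 5.1** (One colouring dominates). *Suppose that $X$ has an ideal triangulation with $T$ tetrahedra and $E$ edges, all of valence at least $120$. Then*
$$|t_5(X)|\geq\varphi^{2T-E}\,(0.99)^E.$$

*Proof.* The colouring with all edges of colour $2$ contributes a term $t_0$ of modulus $\varphi^{2T-E}$. For a set $S$ of edges, let $t_0\,\omega(S)$ be the term of the colouring that is $0$ exactly on $S$. Write $v_e$ for the valence of $e$, counted with multiplicity. By (5.2) and $|d_0/d_2|=\varphi$,
$$|\omega(S)|\leq\prod_{e\in S}\varphi^{1-v_e/3}.\tag{5.3}$$

Call two distinct edges *adjacent* if they lie in a common tetrahedron. An edge $e$ has at most $5v_e$ neighbours. The function $\omega$ is multiplicative over the connected components of $S$ for this relation.

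For a set $U$ of edges, put $\Xi(U)=\sum_{S\subset U}\omega(S)$, and let $\delta=0.01$. Since $\Xi(\emptyset)=1$, it suffices to prove that
$$|\Xi(U)|\geq(1-\delta)\,|\Xi(U\setminus e)|\qquad\text{for all }e\in U.\tag{5.4}$$

**Step I (A sum over connected sets).** Put $x_e=\varphi^{1-v_e/3}(1-\delta)^{-6v_e}$. Let $s_n(e)$ be the sum of $\prod_{f\in\gamma}x_f$ over the connected sets $\gamma$ that contain $e$ and have at most $n$ elements. We claim that $s_n(e)\leq\delta$ for all $n$ and $e$.

We have $s_0=0$. Each component of $\gamma\setminus e$ contains a neighbour of $e$, and different components contain different neighbours. By induction,
$$s_n(e)\leq x_e\prod_{f\text{ adjacent to }e}\big(1+s_{n-1}(f)\big)\leq\varphi\Big(\varphi^{-1/3}(0.99)^{-6}(1.01)^5\Big)^{v_e}.$$
The number in parentheses is less than $0.951$, and $\varphi\,(0.951)^{120}<0.004<\delta$. This proves the claim.

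**Step II (Induction on $U$).** Let $\bar\gamma$ be the union of $\gamma$ and its neighbours, so that $|\bar\gamma|\leq6\sum_{f\in\gamma}v_f$. Sorting the subsets of $U$ by their component containing $e$ gives
$$\Xi(U)=\Xi(U\setminus e)+\sum_{\substack{e\in\gamma\subset U\\ \gamma\text{ connected}}}\omega(\gamma)\,\Xi(U\setminus\bar\gamma).$$
Applying (5.4) repeatedly to smaller sets, we get
$$|\Xi(U\setminus\bar\gamma)|\leq(1-\delta)^{-|\bar\gamma|}\,|\Xi(U\setminus e)|.$$
By (5.3) and Step I, the sum over $\gamma$ has modulus at most $\delta\,|\Xi(U\setminus e)|$. This proves (5.4). ∎

### 5.2. Proof of Theorem 1.3

Let $M=DX$, and let $N\lhd\pi_1M$ have finite index. We construct a finite cover $M''$ with $\pi_1M''\subset N$ and $\log TV_5(M'')\geq0.121\,\mathrm{Vol}(M'')$.

**Step I (Unwrapping the two halves).** Choose a base point on $\partial X$, and let $j_\pm:\pi_1X\to\pi_1M$ be induced by the inclusions of the two halves. Let $X'\to X$ correspond to the normal subgroup $j_+^{-1}(N)\cap j_-^{-1}(N)$. Then $DX'$ is a finite cover of $M$, and every loop in $DX'\setminus\partial X'$ represents a conjugacy class contained in $N$.

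The triangulation lifts to $X'$ with the same valences. Let the lift have $T$ tetrahedra and $E$ edges. Then
$$E\leq 6T/120=T/20,\qquad\chi(X')=E-T.$$
By (b) and Proposition 5.1,
$$TV_5(DX')=|Z_5(DX')|^2\ \geq\ \Delta_-^{\,T-E}\,\varphi^{4T-2E}\,(0.99)^{2E}.\tag{5.5}$$

**Step II (Unwrapping across the mirror).** We apply Proposition 4.1 to the surface $F=\partial X'\subset DX'$ and the subgroup $\pi_1(DX')\cap N$. The dual graph has two vertices and no loops. Each $F_e$ is closed, so $\dim V_5(DF_e)=(\dim V_5(F_e))^2$. Hence $m(F)=\prod_e\dim V_5(F_e)$.

The genera $g_e$ of the components are at least $2$, and $\sum_e(g_e-1)=-\chi(X')=T-E$. There are at most $2E$ components, since each contains an end of an edge. By (5.1),
$$m(F)\leq4^{E}\Delta_+^{\,T-E}.\tag{5.6}$$
Dividing (5.5) by (5.6) and using $\Delta_+/\Delta_-=\varphi^2$, we find
$$\frac{TV_5(DX')}{m(F)}\ \geq\ \varphi^{2T}\Big(\frac{0.99^2}{4}\Big)^{E}\ >\ e^{(0.9624-1.407/20)T}\ >\ e^{0.892\,T}.$$
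Taking $\theta$ close to $1$, we obtain a cover $M''\to DX'$ of some degree $n$, with $\pi_1M''\subset N$ and $\log TV_5(M'')\geq0.892\,nT$.

**Step III (Comparison with the volume).** A hyperbolic manifold with geodesic boundary that has an ideal triangulation by $T$ tetrahedra has volume at most $v_8T$ [Ma, §5]. Therefore
$$\mathrm{Vol}(M'')\leq2nv_8T<7.328\,nT.$$
Since $0.892/7.328>0.121$, we conclude that $\kappa_5(M)\geq0.121$.

Lemma 2.3 now provides a cofinal tower. Because $TV_5=|Z_5|^2$ on closed manifolds, the stated inequality holds after discarding finitely many of its terms. ∎

## 6. The case of right-angled ideal polyhedra

Let $P$ be a right-angled ideal polyhedron, and let $B$ be its reflection group. Four faces meet at each vertex, so the faces can be coloured black and white with adjacent faces of different colours. The colouring defines a homomorphism $B\to(\mathbb Z/2)^2$. Its kernel is the group of an oriented hyperbolic manifold $M_P$ of volume $4\,\mathrm{Vol}(P)$. This manifold is obtained by doubling $P$ along its black faces, and then doubling the result along the white ones.

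### 6.1. The wall system

Let $F_1,F_2\subset M_P$ be the preimages of the black and of the white faces. Each is embedded and separating, hence cooriented. Let $\rho_1$ fix the black reflections and kill the white ones.

A loop in $M_P\setminus F_1$ is conjugate to a product of white reflections, on which $\rho_1=\rho_0$. A loop in $M_P\setminus F_2$ is conjugate to a product of black reflections, on which $\rho_1=\rho_2=\mathrm{id}$. Condition 2 holds because $\pi_1M_P$ has finite index in $B$. So we have a wall system, whose weight $b$ depends only on $P$.

### 6.2. The invariant of the first cover

**Proposition 6.1.** *If $P$ has $p$ white faces, then $TV_r(M_P)\geq r^{-2p}|w_r|^4$ for all odd $r\geq11$.*

*Proof.* Let $\Lambda\subset S^2\subset S^3$ be the graph with one vertex for each white face and one edge for each ideal vertex of $P$. Two distinct white faces share at most one ideal vertex, and each face has at least three. So $\Lambda$ is simple and has minimal degree at least $3$. By Dirac's theorem [Di], it contains a subdivision $\Lambda'$ of the tetrahedral graph.

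The double of $P$ along its black faces is the exterior of $\Lambda$ in $S^3$. Remove from $S^3$ a small ball around each vertex of $\Lambda$, and let $Y$ be the double of the result. The doubled edges of $\Lambda$ form a link $L\subset Y$ whose exterior is $M_P$. By the orthonormality in (a),
$$TV_r(M_P)=\sum_c|Z_r(Y,L,c)|^2,\tag{6.1}$$
where $c$ runs over the colourings of $L$.

Take the colouring $c$ that equals $a=a_r$ on the edges of $\Lambda'$ and $0$ elsewhere. Cut $Y$ along the $p$ spheres. Each sphere carries zero, two or three points of colour $a$. Its space is therefore spanned by the vector of a ball containing the cone on these points. The pairing of this vector with itself has modulus $\eta$, $\eta|d_a|$ or $\eta|\Theta(a,a,a)|$ respectively.

Exactly four spheres carry three points. Let $p_2$ be the number that carry two, and let $\langle\Lambda'\rangle$ be the evaluation of $\Lambda'$ in the colour $a$. Then
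$$|Z_r(Y,L,c)|=\frac{\eta^2\,|\langle\Lambda'\rangle|^2}{\eta^{p}\,|d_a|^{p_2}\,|\Theta(a,a,a)|^4}=\eta^{2-p}\,|d_a|^{-p_2}\,|w_r|^2.$$
We have $p\geq4$, $\eta<1$ and $|d_a|\leq r$, so this is at least $r^{-p}|w_r|^2$. All terms of (6.1) are non-negative, and the proposition follows. ∎

*Proof of Theorem 1.4.* Commensurability invariance, Corollary 4.3 and Proposition 6.1 give
$$\kappa_r(M)=\kappa_r(M_P)\ \geq\ \frac{4\log|w_r|-(2p+3b)\log r}{4\,\mathrm{Vol}(P)}.$$
Multiplying by $2\pi/r$ and using (c) proves the inequality.

Finally, suppose that $M$ is tiled by regular ideal octahedra. Its group has finite index in the symmetry group of the octahedral tessellation of $\mathbb H^3$, and so does the reflection group of one octahedron. We may therefore take $P$ to be the octahedron, for which $\mathrm{Vol}(P)=v_8$. ∎
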